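\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\mc}{\mathcal}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}

\begin{document}
\title{A Lindeberg--Feller Theorem Under Arbitrarily Many Linear Constraints}
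\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask which weighted sums of the coordinates of a uniform point of
$\{x\in\R^n_{\geq0}:Ax=b\}$ are asymptotically normal, for a typical right-hand
side $b$ and with no restriction on the number or the structure of the
constraints. For every matrix $A$, once an arbitrarily small random fraction of
the variables has been deleted, a weighted sum satisfies the Central Limit
Theorem if and only if its largest covariance with a single coordinate tends to
zero. The deletion cannot be omitted in general. It is unnecessary for a class
of matrices which allows $(1-\beta)n$ constraints for any $\beta>0$. For random
matrices with exchangeable columns, the criterion holds whenever the weights are
uniformly small. The proof replaces the polytope by a smooth, uniformly
log-concave measure, with an error that does not depend on the dimension.
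\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and overview of the results}
A weighted sum of independent exponential random variables is asymptotically
normal exactly when every summand is negligible. This is an instance of the
Lindeberg--Feller theorem. The present paper asks what becomes of it when the
variables are tied together by $m$ linear equations, that is, for the uniform
distribution on a compact polytope
\begin{equation}\label{polytope}
K(b):=\{x\in\R^n_{\geq0}:Ax=b\},\qquad A\in\R^{m\times n}.
\end{equation}
Gamboa and Venker \cite{GV} proved a Central Limit Theorem (CLT) for weighted
sums on \eqref{polytope} when $m$ is fixed and each variable has a vanishing
share in the constraints. In their regime the coordinates are asymptotically
independent and exponential, and the constraints act on the limiting variance
as an orthogonal projection.

Every polytope with $n$ facets is affinely equivalent to one of the form
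\eqref{polytope}, so the general question has $m$ comparable to $n$. Flows in a
sparse network are a typical example. The coordinates are then no longer close
to exponential, and they may stay dependent in the limit. There is no explicit
product measure to compare with.

We show that negligibility nevertheless remains the right criterion, provided
that it is measured by covariances and that the polytope is generic. Our main
result, Theorem \ref{thm:main}, makes no assumption on $A$ besides compactness
of \eqref{polytope}. In it, ``generic'' means that $b$ is drawn from a natural
volume-weighted distribution and that a random fraction of the variables, as
small as we like, is deleted. Theorem \ref{thm:fixed} dispenses with the
deletion when the constraints are robust. Corollary \ref{cor:exch} gives the CLT
for all uniformly small weights when the columns of $A$ are exchangeable,
whatever their distribution and dimension. These results rest on Theorem
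\ref{thm:smooth}, a CLT for smooth, uniformly log-concave variables which holds
for every $A$ and every $b$.

\section{Main results}
\subsection{Notation}
The letters $C,c$ denote positive universal constants. We write $\|\cdot\|$ for
the Euclidean and operator norms, $\|\cdot\|_{\max}$ for the maximum norm, and
$W$ for the $1$-Wasserstein distance on $\R$.

A non-empty set \eqref{polytope} is compact if and only if the row space of $A$
contains a vector with positive entries (see \cite[Lemma 4.1]{GV}). After
rescaling the variables, this vector is $\one=(1,\dots,1)$. We call $A$
\emph{admissible} if its row space contains $\one$. Let $E:=\ker A$ and let $P$
be the orthogonal projection onto $E$.

Throughout, $X=(X_1,\dots,X_n)$ has i.i.d.\ exponential entries of mean $1$. Its
density is constant on each $K(b)$. Thus, \emph{given $AX=b$, the vector $X$ is
uniform on $K(b)$}. By a typical right-hand side we mean $b=AX$, whose density
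is the volume of $K(b)$ times an exponential factor. For weights $\la\in\R^n$ set
\[
S_\la:=\langle\la,X-\E[X\mid AX]\rangle,\qquad
\Sigma:=\E\Cov(X\mid AX),\qquad
\sigma^2(A,\la):=\E S_\la^2=\langle\la,\Sigma\la\rangle .
\]
Note that $0\preceq\Sigma\preceq P$. We will compare the two numbers
\begin{align*}
\sD(A,\la)&:=\E\,W\big(\Law(S_\la\mid AX),\,\mc N(0,\sigma^2(A,\la))\big),\\
\sL(A,\la)&:=\max_j|\E S_\la X_j|=\|\Sigma\la\|_{\max}.
\end{align*}
The first is small when, on most polytopes $K(b)$, the centered sum is nearly
normal with a variance that does not depend on $b$. The second is our Lindeberg
quantity. For the simplex one has $\Sigma=P$, so that $\sL$ is the largest
deviation of a weight from the mean of the weights. If $\|\la\|\leq1$, then
$\sD\leq2$ and $\sL\leq1$.

For $I\subset\{1,\dots,n\}$, let $A_I$ and $\la_I$ be obtained by deleting the
columns and weights outside $I$. If $A$ is admissible, so is $A_I$, and its
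polytopes are faces of those of $A$. Under $\E_p$, the set $I$ contains each
index independently with probability $p$.

\subsection{Statements of main results}
\begin{theorem}\label{thm:main}
Let $A$ be any admissible matrix, of any size, and let $\|\la\|\leq1$.
\begin{enumerate}
\item (Sufficiency.) For all $0<\eta<1$,
\[
\int_0^1\E_p\Big[\sD(A_I,\la_I)\,1_{\{\sL(A_I,\la_I)\leq\eta\}}\Big]\,dp
\leq C\Big(\log\frac1\eta\Big)^{-c}.
\]
\item (Necessity.) $\sL(A,\la)\leq C\,\sD(A,\la)^{c}$.
\item (Size of the variance.) For all $0<p\leq1$ and $0<\rho<1$,
\[
c\rho^2\,\E_{(1-\rho)p}\|P_{\ker A_I}\la_I\|^2\leq\E_p\,\sigma^2(A_I,\la_I)
\leq\E_p\|P_{\ker A_I}\la_I\|^2 .
\]
\end{enumerate}
\end{theorem}

\begin{rem}
Take any sequence of such pairs $(A,\la)$ and any fixed $\rho\in(0,1]$. Draw $p$
uniformly from $[1-\rho,1]$, and then draw $I$. By parts (1) and (2),
\[
\sD(A_I,\la_I)\to0\ \text{in probability}\quad\Longleftrightarrow\quad
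\sL(A_I,\la_I)\to0\ \text{in probability}.
\]
Part (3) shows that the mean variance stays positive if $\la$ stays away from
the row space when slightly more variables are deleted. We do not obtain a
closed formula for the variance, and we make no claim that the logarithmic rate
is optimal.
\end{rem}

Without the deletion, the implication from $\sL\to0$ to $\sD\to0$ is false; see
Proposition \ref{prop:examples}. It does hold when the constraints can be met
without relying on the few variables that happen to be small. To quantify this,
let $\hat A$ have orthonormal rows spanning the row space of $A$, and put
\begin{equation}\label{def:kappa}
H(x):=\hat A\,\diag\Big(\frac{x_j}{1+x_j}\Big)\hat A^t,\qquad
\kappa(A):=\E\|H(X)^{-1}\|^2\in[1,\infty].
\end{equation}

\begin{theorem}\label{thm:fixed}
Let $A$ be admissible and $\|\la\|\leq1$. Then
$c\,\kappa(A)^{-1}\|P\la\|^2\leq\sigma^2(A,\la)\leq\|P\la\|^2$. If moreover
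$\sL(A,\la)\leq\eta$ with $0<\eta<1$, then
\[
\sD(A,\la)\leq C\,\kappa(A)^{1/6}\Big(\log\frac1\eta\Big)^{-c}.
\]
\end{theorem}

For random constraints, the Lindeberg condition follows from the classical one.
In the next statement, $\sD$ and $\sL$ are computed for each realization of $A$.

\begin{cor}\label{cor:exch}
Let $A$ be a random admissible matrix with exchangeable columns, and let $\la$
be deterministic with $\|\la\|\leq1$ and $0<\|\la\|_{\max}<1$. Then
$\E\,\sL(A,\la)^4\leq C\|\la\|_{\max}^2$ and
\[
\int_0^1\E\,\E_p\,\sD(A_I,\la_I)\,dp\leq C\Big(\log\frac1{\|\la\|_{\max}}\Big)^{-c}.
\]
If, along a sequence, $\|\la\|_{\max}\to0$ and $\kappa(A)$ is bounded in
probability, then $\sD(A,\la)\to0$ in probability.
\end{cor}

This applies to i.i.d.\ columns with first entry $1$ and an otherwise arbitrary
distribution in an arbitrary dimension. The integral is then an average over the
number of columns, since $|I|$ is uniform on $\{0,\dots,n\}$.

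Our last result concerns smooth densities, for which no genericity is required.
We say that a random vector $\xi$ has Poincar\'e constant at most $M$ if
$\Var g(\xi)\leq M\,\E\|\nabla g(\xi)\|^2$ for all smooth $g$.

\begin{theorem}\label{thm:smooth}
Let $M\geq2$, let $E$ be any subspace of $\R^n$, and let $\phi_1,\dots,\phi_n$
be smooth functions with
\[
0\leq\phi_j''\leq M,\qquad|\phi_j'''|\leq M,\qquad
\sum_j\phi_j''(x_j)u_j^2\geq\frac{\|u\|^2}M\quad(x\in\R^n,\ u\in E).
\]
Let $\xi$ be a random vector with Poincar\'e constant at most $M$, and let
$\mc G$ be generated by the coset $\xi+E$. Assume that, given $\mc G$, the
density of $\xi$ on this coset is proportional to $\exp(-\sum_j\phi_j(x_j))$.
For $\|a\|\leq1$ put $F:=\langle a,\xi-\E[\xi\mid\mc G]\rangle$ and
$\ell:=\max_j|\E F\xi_j|$. Then
\[
\E\,W\big(\Law(F\mid\mc G),\,\mc N(0,\E F^2)\big)\leq2M^2\,\ell^{\,c/M^3}.
\]
\end{theorem}

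If $\phi_j''\geq1/M$ for all $j$, we may take for $\xi$ a vector of independent
variables with densities proportional to $e^{-\phi_j}$, conditioned on any single
system $A\xi=b$. The Poincar\'e inequality then follows from \eqref{BL} below,
and $\mc G$ is trivial.

\subsection{Related results}
The closest work is \cite{GV}. It treats fixed $m$ and the specific right-hand
side $b=A\one$, which is the mean of our random one, and it identifies the
variance as $\|P\la\|^2$. Since our $b$ is random, we do not recover that theorem
verbatim. The description of $K(b)$ by conditioned exponential variables underlies
the volume formula of Barvinok and Hartigan \cite{BH}, whose hypotheses typically
require $m=O(\sqrt n)$. For general $m$, Barvinok and Rudelson \cite{BR} determine
the volume up to a factor $C^m$. Particular families, such as the Birkhoff
polytope \cite{CDS}, have been studied through their special structure. For
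conditional CLTs with few conditions, see \cite{Holst,DT}.

Klartag's theorem \cite{Klartag} gives normality in \emph{most} directions of an
isotropic convex body, and the Kannan--Lov\'asz--Simonovits conjecture, which
governs the underlying concentration, is now proved \cite{BKL}. These results do
not decide whether a given direction is normal, and we do not use them. In
Bayesian regression, Lee, Deb and Mukherjee \cite{LDM} prove a CLT for linear
statistics under high-temperature and mean-field conditions on the design.
S\'aenz and Sur \cite{SS} describe finite-dimensional posterior marginals in
high-dimensional generalized linear models.

Several of our tools are borrowed. The representation of Helffer and Sj\"ostrand
\cite{HS} was used by Naddaf and Spencer \cite{NS} to prove a CLT for gradient
fields on a lattice, where translation invariance is available. Expansions around
a constant medium are classical in homogenization, see e.g.\ \cite{CN}, and the
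control of a Stein kernel by second derivatives goes back to Chatterjee
\cite{Chatterjee}. Comparing noisy observations with erasures one coordinate at a
time is a method from information theory \cite{PW}, and averaging over the density
of revealed variables appears in \cite{Montanari}. Proposition \ref{prop:robust}
uses the variational idea of Ball, Barthe and Naor \cite{BBN}.

The paper is arranged as follows. Section \ref{sec:examples} discusses the
hypotheses. Section \ref{sec:approx} introduces the smooth model and adds curvature
to the uniform distribution, and Section \ref{sec:soft} removes its boundary.
Theorem \ref{thm:smooth} is proved in Section \ref{sec:HS}, Proposition
\ref{prop:examples} in Section \ref{sec:proofexamples}, and the remaining results
in Section \ref{sec:asymptotic}.

\section{On the assumptions}\label{sec:examples}
The first two parts of the next proposition give conditions under which no
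variable has to be deleted. The third shows that some condition is needed.

\begin{prop}\label{prop:examples}
Let $A$ be admissible, of rank $m$.
\begin{enumerate}
\item If every column of $\hat A$ has squared norm at most $1/(6\log(em))$, then
$\kappa(A)\leq C$.
\item If $\alpha n\geq3$ and $\|Pz\|^2\geq\alpha\|z\|^2$ for every $z$ with at most
$\alpha n$ non-zero entries, then $\kappa(A)\leq C\alpha^{-4}$.
\item There is a sequence of admissible matrices and unit vectors along which
$\sL\to0$, whereas $\sigma\geq c$ and $\sD\geq c$.
\end{enumerate}
\end{prop}

Part (1) covers the matrices of \cite{GV} and allows $m$ of order $n/\log n$.
The hypothesis of part (2) is a restricted isometry property. Suppose that $A$
consists of the row $\one$ and $m-1$ independent standard Gaussian rows, with
$m\leq(1-\beta)n$. Then $E$ is a uniformly random subspace of $\one^\perp$, and
the net argument of \cite{BDDW} gives the hypothesis for some $\alpha(\beta)>0$,
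with probability tending to one. By Corollary \ref{cor:exch}, the CLT holds on
these polytopes for all weights with $\|\la\|\leq1$ and $\|\la\|_{\max}\to0$.

\begin{rem}
On an individual polytope, small correlations do not force normality, even for
$b=A\one$. Let $k$ be even and consider $x,y\in\R^k_{\geq0}$ such that
$\sum_i(x_i+y_i)=2k$ and $\theta:=(-1)^i(x_i-y_i)$ does not depend on $i$. Since
$\sum_i\min(x_i,y_i)=k(1-|\theta|/2)$, the density of $\theta$ is proportional to
$(1-|\theta|/2)_+^{k-1}$. Hence $k\theta$ has a Laplace limit, although its
correlation with every coordinate is $O(1/k)$. The cusp arises because the $k$
faces $\{x_i=y_i=0\}$ all lie in the hyperplane $\{\theta=0\}$. A random
right-hand side destroys this coincidence.
\end{rem}

\section{A smooth approximation of the uniform distribution}\label{sec:approx}
We use two classical facts, both of which can be found in \cite{BL}. Marginals of
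log-concave densities are log-concave (Pr\'ekopa's theorem). And if $\xi$ has
density $e^{-U}$ on a convex subset of an affine space, with $U-\alpha\|\cdot\|^2/2$
convex, then for locally Lipschitz $g$ we have the Brascamp--Lieb inequality
\begin{equation}\label{BL}
\Var g(\xi)\leq\alpha^{-1}\E\|\nabla g(\xi)\|^2 .
\end{equation}
Moreover, a Poincar\'e inequality with constant $M$, applied to a centered $g$ and
to $g^2$, gives
\begin{equation}\label{L4}
\E(g-\E g)^4\leq25M^2\,\E\|\nabla g\|^4 .
\end{equation}

Let $N,Z$ be standard Gaussian vectors in $\R^n$, with $X,N,Z$ independent. For
$\delta,\e\in(0,1]$ put
\[
\Theta:=\delta^{-1/2}PN,\qquad R:=X-\Theta,\qquad\tilde R:=R+\e Z,\qquad
T:=\langle\la,\Theta\rangle .
\]
Since $AR=AX$, the vector $R$ carries more information than $AX$. Given $R$, the
density of $X$ on $K(AX)$ is proportional to $e^{-\delta\|x-R\|^2/2}$, so the uniform
distribution has acquired curvature. Passing from $R$ to $\tilde R$ loses information
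and blurs the facets. The corresponding versions of $S_\la$ are
\[
S^+_\la:=\langle\la,X-\E[X\mid R]\rangle=T-\E[T\mid R],\qquad
\tilde S_\la:=T-\E[T\mid\tilde R].
\]

Let $e^{-\phi}$ be the density of $X_1+\e Z_1$. The function $\phi$ is convex, and
$\phi''=\e^{-2}-\e^{-4}k_2$, $\phi'''=-\e^{-6}k_3$, where $k_2,k_3$ are the cumulants
of $X_1$ given $X_1+\e Z_1$. By \eqref{BL} and \eqref{L4},
\begin{equation}\label{phi}
0\leq\phi''\leq\e^{-2},\qquad|\phi'''|\leq C\e^{-3}.
\end{equation}
Given $\tilde R$, the vector $\Theta$ has density proportional to
$\exp(-\sum_j\phi(\tilde R_j+\theta_j)-\delta\|\theta\|^2/2)$ on $E$. The
Cram\'er--Rao inequality therefore yields
\begin{equation}\label{CR}
\tilde\Sigma:=\E\Cov(\Theta\mid\tilde R)\succeq(\delta+\e^{-2})^{-1}P .
\end{equation}

We will also use the self-decomposability of the exponential law. Let $Y$ be a copy
of $X$, independent of everything else. For $h>0$ set $V_j:=(X_j-Y_j/h)_+$. By lack
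of memory,
\begin{equation}\label{decomp}
X=V+\frac{X'}{1+h},\qquad X'\overset d=X,\qquad X'\text{ independent of }V,
\end{equation}
and $\PP(V_j>a\mid X)=1-e^{-h(X_j-a)_+}$ for $a\geq0$.

The next proposition shows that adding curvature is harmless for every matrix.

\begin{prop}\label{prop:curvature}
For all $\la\in\R^n$ we have $\E(S_\la^+)^2\geq e^{-27\delta^{1/3}}\E S_\la^2$.
Consequently $\E(S_\la-S_\la^+)^2\leq27\delta^{1/3}\|\la\|^2$.
\end{prop}

\begin{proof}
Let $\mc H$ be generated by $AX$ and $\sqrt\delta X-N$, and let
$\Phi(\delta):=\E\Var(\langle\la,X\rangle\mid\mc H)$. For $\delta>0$, $\mc H$ is also
generated by $R$ and the vector $N-PN$, which is independent of $(X,R)$. So
$\Phi(\delta)=\E(S_\la^+)^2$, while $\Phi(0)=\E S_\la^2$. The function $\Phi$ is
continuous and non-increasing. By the filtering equation for Gaussian observations
(stochastic localization, see \cite{Eldan}),
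\[
-\Phi'(\delta)=\E\big\|\E[S_\la^+X\mid\mc H]\big\|^2 .
\]
With $r:=\delta^{-2/3}$, it suffices to bound the right-hand side by $9r\Phi(\delta)$.
We split $X=U+U'$, where
\[
a_j:=(\E[X_j\mid\mc H]-r)_+,\qquad U_j:=(X_j-a_j)_+,\qquad U_j':=\min(X_j,a_j).
\]
By \eqref{BL}, $\Var(X_j\mid\mc H)\leq1/\delta$. Hence $\E[U_j\mid\mc H]\leq2r$ and
$\PP(X_j<a_j\mid\mc H)\leq1/(\delta r^2)$. Using \eqref{BL} again,
$\Var(\langle\gamma,U'\rangle\mid\mc H)\leq\|\gamma\|^2/(\delta r)^2=r\|\gamma\|^2$
for every $\gamma\in\R^n$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{lowerpart}
\E\big\|\E[S_\la^+U'\mid\mc H]\big\|^2\leq r\Phi(\delta).
\end{equation}

For $U$ we use \eqref{decomp}. Revealing $V$ leaves a rescaled copy of the same model,
so
\[
\E\Var(\langle\la,X\rangle\mid\mc H,V)=(1+h)^{-2}\,\Phi\big(\delta(1+h)^{-2}\big)
\geq(1-2h)\Phi(\delta).
\]
Thus $\E\big(\E[S_\la^+\mid\mc H,V]\big)^2\leq2h\Phi(\delta)$. Let $\gamma$ be a bounded
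$\mc H$-measurable vector and $Q:=\sum_j\gamma_j1_{\{V_j>a_j\}}$. Then
$(\E S_\la^+Q)^2\leq2h\Phi(\delta)\,\E Q^2$. As $h\to0$ with everything else fixed,
\[
\E S_\la^+Q=h\,\E S_\la^+\langle\gamma,U\rangle+O(h^2),\qquad
\E Q^2=h\,\E\sum_j\gamma_j^2U_j+O(h^2).
\]
It follows that $(\E S_\la^+\langle\gamma,U\rangle)^2\leq4r\Phi(\delta)\,\E\|\gamma\|^2$,
and by duality $\E\|\E[S_\la^+U\mid\mc H]\|^2\leq4r\Phi(\delta)$. Together with
\eqref{lowerpart} this gives $-\Phi'\leq9\delta^{-2/3}\Phi$, which we integrate. Finally,
$\E(S_\la-S_\la^+)^2=\Phi(0)-\Phi(\delta)$.
\end{proof}

\section{Softening the facets}\label{sec:soft}
In this section $\|\la\|\leq1$, and we estimate the cost of replacing $R$ by $\tilde R$,
\[
\Omega(A,\la):=\E\,W\big(\Law(T\mid R),\Law(T\mid\tilde R)\big).
\]
The key is a one-dimensional inequality which is uniform over all log-concave
distributions, however concentrated they are.

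\begin{lemma}\label{lem:oned}
Let $\vartheta$ be a real random variable with log-concave law, independent of
$(X_1,Z_1)$, and let $g$ be bounded and measurable. Then
\[
\E\Var\big(g(\vartheta)\mid\vartheta-X_1-\e Z_1\big)\leq(1+18\e)\,
\E\Var\big(g(\vartheta)\mid\vartheta-X_1\big).
\]
\end{lemma}

\begin{proof}
We may assume that $\vartheta$ has a density $\mu$. Let $\omega\leq\infty$ be the right
end of its support. The variable $\zeta:=\vartheta-X_1$ has the log-concave density
$q(r)=\int_r^\infty e^{r-x}\mu(x)\,dx$, which is positive on $(-\infty,\omega)$ and tends to
zero at both ends. On this interval put
\[
G(r):=\E[g(\vartheta)\mid\zeta=r]=\frac1{q(r)}\int_r^\infty e^{r-x}g(x)\mu(x)\,dx .
\]
Almost everywhere, $q'=q-\mu$ and $qG'=\mu(G-g)$. Hence
$(qG^2)'=qG^2+\mu(G-g)^2-\mu g^2$, and integration gives
\[
\mc U:=\E\Var(g(\vartheta)\mid\zeta)=\int\mu g^2-\int qG^2=\int\mu(G-g)^2 .
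\]
With $\tilde\zeta:=\zeta-\e Z_1$, the left-hand side of the lemma equals
$\mc U+\E\Var(G(\zeta)\mid\tilde\zeta)$.

The ratio $\mu/q=1-q'/q$ is non-decreasing, and it is at most $1$ near $-\infty$. Choose
$r_0\leq\omega$ such that $\mu/q\leq2/\e$ to the left of $r_0$ and $\mu/q\geq2/\e$ to its
right. Write $G=G_1+G_2$ with $G_1(r):=G(\min(r,r_0))$. By \eqref{BL},
\[
\E\Var(G_1(\zeta)\mid\tilde\zeta)\leq\e^2\int qG_1'^2
=\e^2\int_{-\infty}^{r_0}\frac{\mu^2}q(G-g)^2\leq2\e\,\mc U .
\]
The function $G_2$ vanishes to the left of $r_0$. On $(r_0,\omega)$ we have
$q\leq\e\mu/2\leq\mu/2$, and integrating $(qG_2^2)'$ over this interval gives
\[
\frac12\int\mu G_2^2\leq\int(\mu-q)G_2^2=2\int\mu\,G_2(G-g).
\]
Therefore $\int\mu G_2^2\leq16\,\mc U$ and $\E G_2(\zeta)^2\leq8\e\,\mc U$. The lemma follows
since $(\sqrt2+\sqrt8)^2=18$.
\end{proof}

Deleting variables amounts to revealing coordinates of $\Theta$. Indeed, write
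$\Theta=\Theta'+\Theta''$, where $\Theta'$ is the orthogonal projection of $\Theta$ onto
$\{u\in E:u_{I^c}=0\}\cong\ker A_I$. The two parts are independent, and $\Theta''$ generates
the same $\sigma$-algebra as $\Theta_{I^c}$. So, given $\Theta_{I^c}$ and up to known shifts,
$(T,R_I,\tilde R_I)$ is the triple $(T,R,\tilde R)$ of the system $(A_I,\la_I)$. For a
square-integrable function $f$ of $\Theta$ let
\[
\Psi(p):=\E_p\,\E\Var(f\mid\Theta_{I^c},R_I),\qquad
\tilde\Psi(p):=\E_p\,\E\Var(f\mid\Theta_{I^c},\tilde R_I).
\]
Softening all facets costs no more than is gained by deleting a few more variables:

\begin{prop}\label{prop:sandwich}
We have $\tilde\Psi\big(p/(1+18\e)\big)\leq\Psi(p)\leq\tilde\Psi(p)$. In particular,
\[
\int_0^1\big(\tilde\Psi(p)-\Psi(p)\big)\,dp\leq18\e\Var f .
\]
\end{prop}

\begin{proof}
By density we may take $f$ bounded. The inequality $\Psi\leq\tilde\Psi$ is clear. For the
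other one, put $p':=p/(1+18\e)$ and consider two ways of observing coordinate $j$. In the
first we see $R_j$ with probability $p$, and $\Theta_j$ otherwise. In the second we see
$\tilde R_j$ with probability $p'$, and $\Theta_j$ otherwise. In both we know which case
occurred. We switch from the first to the second, one coordinate at a time.

Condition on the observations of all coordinates other than $j$. Then $\Theta$ has a
log-concave law on an affine subspace and is independent of $(X_j,Z_j)$. Under this law,
let $g(\Theta_j):=\E[f\mid\Theta_j]$, $e_0:=\E\Var(f\mid\Theta_j)$ and
$\mc U:=\E\Var(g(\Theta_j)\mid R_j)$. The first way leaves the expected variance
$e_0+p\,\mc U$. By Lemma \ref{lem:oned}, the second leaves at most
$e_0+p'(1+18\e)\,\mc U$, which is the same number. So no switch increases the expected
variance, and $\tilde\Psi(p')\leq\Psi(p)$.

It follows that $\int_0^1\Psi\geq\int_0^{1/(1+18\e)}\tilde\Psi$. Since
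$0\leq\tilde\Psi\leq\Var f$, this gives the last claim.
\end{proof}

When $\kappa(A)$ is finite, we can argue directly.

\begin{prop}\label{prop:robust}
For every $1$-Lipschitz $f:\R\to[0,1]$,
\[
\E\big(\E[f(T)\mid R]-\E[f(T)\mid\tilde R]\big)^2\leq25\,\e^2\kappa(A).
\]
\end{prop}

\begin{proof}
We may assume that $f$ is smooth and $E\neq\{0\}$. The density of $R$ is log-concave and
proportional to
\[
q(r):=\int_{K(Ar)}\exp\big(-\langle\one,x\rangle-\delta\|x-r\|^2/2\big)\,dx .
\]
The function $G(r):=\E[f(T)\mid R=r]$ is locally Lipschitz in the interior of the support
of $q$. By \eqref{BL}, the quantity to be estimated is
$\E\Var(G(R)\mid\tilde R)\leq\e^2\,\E\|\nabla G(R)\|^2$.

Fix an interior point $r$ such that $\hat Ar$ lies in no proper subspace spanned by columns
of $\hat A$. This excludes a null set, and it makes $H(x)$ invertible on all of $K(Ar)$. For
a unit vector $u$ define
\[
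D(x):=\diag\Big(\frac{x_j}{1+x_j}\Big),\qquad z(x):=\hat A^tH(x)^{-1}\hat Au,\qquad
w(x):=D(x)z(x).
\]
Then $Aw=Au$, $\|w\|\leq\|z\|\leq\|H^{-1}\|$, and $w_j$ vanishes where $x_j=0$. For small $|t|$,
the map $x\mapsto x+tw(x)$ is $C^1$-close to the identity and preserves the sign of every
coordinate. It is therefore a diffeomorphism of $K(Ar)$ onto $K(A(r+tu))$. The matrix
\[
\nabla w=(\Id-D\hat A^tH^{-1}\hat A)\Lambda,\qquad\Lambda:=\diag\Big(\frac{z_j}{(1+x_j)^2}\Big),
\]
has range in $E$. In the interior it is conjugate, through $D^{1/2}$, to $\Pi\Lambda$ with an
orthogonal projection $\Pi$. Thus $\tr((\nabla w)^2)\leq\tr(\Lambda^2)\leq\|H^{-1}\|^2$.

Changing variables, $q(r+tu)=\int_{K(Ar)}e^{-U_t(x)}dx$ with
\[
U_t:=\langle\one,x+tw\rangle+\frac\delta2\|x-r+t(w-u)\|^2-\log\det(\Id+t\nabla w).
\]
Let dots denote derivatives at $t=0$, and let the index $r$ denote conditioning on $R=r$.
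Log-concavity of $q$ gives
\[
\Var_r\dot U\leq\E_r\ddot U=\E_r\big[\delta\|w-u\|^2+\tr((\nabla w)^2)\big]\leq5\,\E_r\|H^{-1}\|^2 .
\]
The same change of variables shows that
$\partial_uG(r)=\E_r[f'(T)\langle\la,w-u\rangle]-\Cov_r(f(T),\dot U)$. Hence
$\|\nabla G(r)\|^2\leq25\,\E_r\|H(X)^{-1}\|^2$, and we integrate over $r$.
\end{proof}

\begin{cor}\label{cor:Omega}
If $\delta\leq1/2$ and $\e=\delta^{14}$, then
\[
\int_0^1\E_p\,\Omega(A_I,\la_I)\,dp\leq C\delta^2\qquad\text{and}\qquad
\Omega(A,\la)\leq C\delta^2\sqrt{\kappa(A)} .
\]
\end{cor}

\begin{proof}
Let $\mc A,\tilde{\mc A}$ be $\sigma$-algebras and
$d(f):=\E\big|\E[f(T)\mid\mc A]-\E[f(T)\mid\tilde{\mc A}]\big|$. Suppose that $d(f)\leq s$ for all
$1$-Lipschitz $f:\R\to[0,1]$. Put $f_a(t):=\min((t-a)_+,\delta^2)$. The distance $W$ is the
$L^1$-distance between distribution functions. Convolving both conditional laws with the
uniform distribution on $[-\delta^2,0]$, we get
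\[
\E\,W\big(\Law(T\mid\mc A),\Law(T\mid\tilde{\mc A})\big)\leq2\delta^2+\delta^{-2}\int_\R d(f_a)\,da .
\]
Since $\E T^2\leq1/\delta$, for $|a|>\delta^{-3}$ we have
$d(f_a)\leq2\delta^2\,\PP(|T|>|a|/2)\leq8\delta/a^2$. The right-hand side is therefore at most
$18\delta^2+2s\delta^{-5}$.

For the first claim, take $p$ uniform on $[0,1]$, and let $\mc A$ and $\tilde{\mc A}$ be generated
by $(p,I,\Theta_{I^c},R_I,Z)$ and $(p,I,\Theta_{I^c},\tilde R_I)$. Then $\tilde{\mc A}\subset\mc A$, and
Proposition \ref{prop:sandwich} allows $s=\sqrt{18\e}$. For the second claim, Proposition
\ref{prop:robust} allows $s=5\e\sqrt{\kappa(A)}$.
\end{proof}

\section{The Helffer--Sj\"ostrand series and the proof of Theorem \ref{thm:smooth}}\label{sec:HS}
We expand a Stein kernel of $F$ around its mean. The terms of the expansion decay
geometrically in $L^2$. In a second norm they start small and grow at most geometrically.
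Interpolating between the two bounds proves the theorem.

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
Let $P$ be the projection onto $E$ and $U(x):=\sum_j\phi_j(x_j)$. Consider the diffusion
$d\xi_t=-P\nabla U(\xi_t)\,dt+\sqrt2P\,d\beta_t$ on $\R^n$, where $\beta$ is a Brownian motion. It stays
in a coset of $E$, and it is stationary when started from the law of $\xi$. Let $\mc L$ be its
generator and
\[
\mc Rg(x):=M(M-\mc L)^{-1}g(x)=\int_0^\infty Me^{-Mt}\,\E_xg(\xi_t)\,dt,
\]
acting on vector fields componentwise. The Helffer--Sj\"ostrand representation \cite{HS,NS},
applied on each coset, states that
\begin{equation}\label{HS}
\E[Fg(\xi)\mid\mc G]=\E[\langle v(\xi),\nabla g(\xi)\rangle\mid\mc G]
\end{equation}
for Lipschitz $g$, where $v$ is the square-integrable $E$-valued solution of
$(-\mc L+P\nabla^2U)v=Pa$. With the diagonal matrix $B:=\Id-\nabla^2U/M$, this equation reads
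\[
v=M^{-1}Pa+\mc R(PBv).
\]
By assumption $\|B\|\leq1$ and $\|PBP\|\leq1-M^{-2}$. In particular $\|v\|_{L^2}\leq M$.

Taking $g(x)=x_j$ in \eqref{HS} shows that the constant vector $v_0:=\E v(\xi)$ satisfies
$\|v_0\|_{\max}=\ell$. Define $\mc Tw:=\mc R(PBw)-\E[\mc R(PBw)(\xi)]$. Then $v=v_0+\mc Tv$, and $\mc T$
has norm at most $1-M^{-2}$ on $E$-valued fields in $L^2$. Thus
\begin{equation}\label{series}
v=\sum_{k\geq0}v_k,\qquad v_k:=\mc T^kv_0,\qquad\|v_k\|_{L^2}\leq Me^{-k/M^2}.
\end{equation}

For a bounded field $w$ on $\R^n$ with bounded continuous derivative, put
\[
[w]:=\Big(\E\sum_jw_j(\xi)^4\Big)^{1/4}+\Big(\E\|\nabla w(\xi)\|_{S_4}^4\Big)^{1/4},
\]
where $\nabla w$ is the full Jacobian matrix and $\|Q\|_{S_4}^4:=\tr((QQ^t)^2)$. We claim that
\begin{equation}\label{growth}
[\mc Tw]\leq6\sqrt M\,[w].
\end{equation}
First, $\nabla(Bw)=B\nabla w-M^{-1}\diag(\phi_j'''w_j)$, so that
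$(\E\|\nabla(PBw)\|_{S_4}^4)^{1/4}\leq[w]$. Next, the derivative $J_t$ of $\xi_t$ with respect to its
starting point solves $\dot J=-P\nabla^2U(\xi_t)J$. Hence $J-\Id$ has range in $E$, and
\[
\frac d{dt}(J-\Id)=-P\nabla^2UP\,(J-\Id)-P\nabla^2U .
\]
As $P\nabla^2UP\succeq0$, this gives $\|J_t\|\leq1+Mt$. Using
$\nabla\E_xg(\xi_t)=\E_x[\nabla g(\xi_t)J_t]$ and stationarity, we obtain
\[
\big(\E\|\nabla\mc Tw\|_{S_4}^4\big)^{1/4}\leq[w]\int_0^\infty Me^{-Mt}(1+Mt)\,dt=2[w].
\]
Finally, the components of $\mc Tw$ are centered, and the fourth powers of the row norms of a
matrix $Q$ add up to at most $\|Q\|_{S_4}^4$. So \eqref{L4} bounds the first term of $[\mc Tw]$ by
$2\sqrt{5M}\,[w]$. This proves \eqref{growth}.

We have $[v_0]\leq\sqrt{M\ell}$. For $k\geq1$ the function $\langle a,v_k\rangle$ is centered. By the
Poincar\'e inequality, \eqref{growth} and \eqref{series},
\[
\|\langle a,v_k\rangle\|_{L^2}\leq M\min\big\{\sqrt\ell\,(6\sqrt M)^k,\ e^{-k/M^2}\big\}
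\leq M\ell^{\theta/2}e^{-k/(2M^2)}.
\]
In the last step we took the geometric mean with weights $\theta:=c/M^3$ and $1-\theta$. By
\eqref{HS}, $s^2:=\E F^2=\langle a,v_0\rangle$. Summing over $k\geq1$,
\[
\Xi:=\E\big|\langle a,v\rangle-s^2\big|\leq2M^3\ell^{\theta/2}.
\]
Again by \eqref{HS}, $\E[F\psi(F)\mid\mc G]=\E[\langle a,v\rangle\psi'(F)\mid\mc G]$ for Lipschitz $\psi$.
Stein's bound (see \cite[Chapter 3]{NP}) then shows that the expected distance in the theorem is
at most $\Xi/s$. It is also at most $2s$, hence at most $\sqrt{2\Xi}\leq2M^2\ell^{\theta/4}$.
\end{proof}

\section{Proof of Proposition \ref{prop:examples}}\label{sec:proofexamples}
\begin{proof}[Proof of parts (1) and (2)]
For $0<t\leq1$ let $J:=\{j:X_j\leq t\}$. Each index belongs to $J$ independently, with probability
at most $t$, and
\[
H(X)\succeq\frac t2\big(\Id-\hat A_J\hat A_J^t\big).
\]
In case (1), the matrix Chernoff inequality \cite[Theorem 1.1]{Tropp} gives, for $2et\leq1/e$,
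\[
\PP\big(\|\hat A_J\hat A_J^t\|\geq1/2\big)\leq m\,(2et)^{3\log(em)}\leq(2et)^3 .
\]
Hence $\PP(\|H(X)^{-1}\|>4/t)\leq Ct^3$, and $\kappa(A)\leq C$.

In case (2), a union bound gives $\PP(|J|>\alpha n)\leq(et/\alpha)^3$ for $t\leq\alpha/e$. If
$|J|\leq\alpha n$, then $\|\hat A_J\|^2\leq1-\alpha$, because $\|\hat Az\|^2=\|z\|^2-\|Pz\|^2$. Hence
$\PP(\|H(X)^{-1}\|>2/(\alpha t))\leq(et/\alpha)^3$, and $\kappa(A)\leq C\alpha^{-4}$.
\end{proof}

\begin{proof}[Proof of part (3)]
Let $k$ be even and large. Take variables $x_{i1},x_{i2},x_{i3}$ for $i\leq k^2$ and $y_l$ for
$l\leq k$. Let $E$ consist of the vectors which, for some $\theta\in\R$, satisfy
\[
x_{i1}+x_{i2}+x_{i3}=(-1)^i\theta\quad(i\leq k^2),\qquad y_l=(-1)^l\theta\quad(l\leq k).
\]
Since $\one\perp E$, any $A$ with kernel $E$ is admissible. Let $\la$ equal $(-1)^i/(\sqrt3k)$ on the
$i$-th triple and $0$ on the $y_l$. Then $\|\la\|=1$, and $\langle\la,\cdot\rangle=k\theta/\sqrt3$ on $E$. By
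symmetry, every entry of $\Sigma\la$ is repeated at least $k/2$ times. As $\|\Sigma\la\|\leq1$, we get
$\sL\leq\sqrt{2/k}$.

The variable $S_\la$ is a function of the $k^2$ triple sums and the $k$ variables $y_l$. Translation
by a vector of $E$ with $\theta=1/k$ shifts each of these by $\pm1/k$, and it shifts $S_\la$ by
$1/\sqrt3$. The Hellinger affinity between a law and its shift by $1/k$ is $1-O(k^{-2})$ for the
gamma law of shape $3$, which has finite Fisher information. It is $e^{-1/(2k)}$ for the exponential
law. So the affinity between the laws of $S_\la$ and $S_\la+1/\sqrt3$ is at least $c$, which forces
$\sigma\geq c$.

On the other hand, the constraints $y_l\geq0$ confine $S_\la$, given $AX$, to an interval whose length
is at most $k(\min_{l\text{ even}}y_l+\min_{l\text{ odd}}y_l)/\sqrt3$, evaluated at $X$. This bound has
mean $4/\sqrt3$. With probability at least $1/2$, the conditional law of $S_\la$ is therefore supported
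in $[-5,5]$. Together with $\sigma\geq c$ this gives $\sD\geq c$.
\end{proof}

\section{Asymptotic analysis}\label{sec:asymptotic}
One difficulty remains. Theorem \ref{thm:smooth} requires covariances that are exponentially small in
a power of $1/\e$, whereas the smooth model is only polynomially close to the polytope. So the
Lindeberg condition cannot simply be transferred. Instead we remove from $\la$ a vector of controlled
$\ell^1$-norm, and show that its contribution is negligible.

\begin{prop}\label{prop:master}
Let $A$ be admissible, $\|\la\|\leq1$, $0<\eta<1$ and $0<\e\leq\delta\leq1$. If $\sL(A,\la)\leq\eta$, then
\[
\sD(A,\la)\leq C\Big(\delta^{1/6}+\big(\Omega(A,\la)/\delta\big)^{1/3}+\e^{-7}\eta^{\,c\e^9}\Big).
\]
\end{prop}

\begin{proof}
We may assume $\Omega:=\Omega(A,\la)\leq1$. The difference $S_\la^+-\tilde S_\la=\E[T\mid\tilde R]-\E[T\mid R]$ has
$L^1$-norm at most $\Omega$ and $L^4$-norm at most $C\delta^{-1/2}$. By H\"older's inequality and
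Proposition \ref{prop:curvature},
\begin{equation}\label{gamma}
\gamma:=\|S_\la-S_\la^+\|_{L^2}+\|S_\la^+-\tilde S_\la\|_{L^2}\leq C\delta^{1/6}+C(\Omega/\delta)^{1/3}.
\end{equation}

Let $z\in\R^n$ minimize $\E\tilde S_{\la-z}^2+2\sqrt\eta\sum_j|z_j|$. The value at $z=0$ is at most
$\Var\langle\la,X+\e Z\rangle\leq2$. This and the first-order conditions give
\begin{equation}\label{lasso}
\E\tilde S_{\la-z}^2\leq2,\qquad\sum_j|z_j|\leq\frac1{\sqrt\eta},\qquad
\|\tilde\Sigma(\la-z)\|_{\max}\leq\sqrt\eta,\qquad\E\tilde S_{\la-z}\tilde S_z\geq0 .
\end{equation}

We first show that $\tilde S_z$ is small. The difference $\tilde S_z-S_z$ is a function of $(R,Z)$, so it
is orthogonal to $S_\la^+$. Hence, by \eqref{lasso},
\[
\E\tilde S_z^2\leq\E\tilde S_\la\tilde S_z
=\E(\tilde S_\la-S_\la^+)\tilde S_z+\E(S_\la^+-S_\la)S_z+\langle z,\Sigma\la\rangle .
\]
By Proposition \ref{prop:curvature}, $\|S_z\|_{L^2}\leq C\|S_z^+\|_{L^2}\leq C\|\tilde S_z\|_{L^2}$. The last term
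is at most $\sqrt\eta$, since $\sL\leq\eta$. Thus $\|\tilde S_z\|_{L^2}^2\leq C\gamma\|\tilde S_z\|_{L^2}+\sqrt\eta$, and
\begin{equation}\label{local}
\|\tilde S_z\|_{L^2}\leq C\gamma+\eta^{1/4}.
\end{equation}

Next we apply Theorem \ref{thm:smooth} in $\R^{2n}$, to the vector $\xi:=(X+\e Z,N)$ and the subspace
$\{(u,\sqrt\delta u):u\in E\}$. The potentials are $\phi$ in the first $n$ coordinates and $x^2/2$ in the
others. The Poincar\'e constant of $\xi$ is at most $5$, because that of the exponential law is $4$. The
Hessian is at least $\delta/2$ on the subspace. By \eqref{phi}, the hypotheses hold with $M=C\e^{-3}$. The
$\sigma$-algebra $\mc G$ is generated by $\tilde R$ and by $N-PN$, which is independent of $(\Theta,\tilde R)$.

Let $a:=P(\la-z)$. For the weights $(a,0)$ we have $F=\tilde S_a=\tilde S_{\la-z}$ and
$\E F\xi=(\tilde\Sigma a,\sqrt\delta\,\tilde\Sigma a)$. By \eqref{lasso}, the entries of this vector are at most
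$\sqrt\eta$ in absolute value. By \eqref{CR} and \eqref{lasso}, $\|a\|\leq2/\e$. Applying the theorem to the
weights $(\e a/2,0)$ yields
\begin{equation}\label{gauss}
\E\,W\big(\Law(\tilde S_{\la-z}\mid\tilde R),\,\mc N(0,\E\tilde S_{\la-z}^2)\big)\leq C\e^{-7}\eta^{\,c\e^9}.
\end{equation}

It remains to collect the errors. The standard deviations of $\tilde S_{\la-z}$ and $S_\la$ differ by at most
$\gamma+\|\tilde S_z\|_{L^2}$. Centering at most doubles the distance $W$, so
$\E\,W(\Law(S_\la^+\mid R),\Law(\tilde S_\la\mid\tilde R))\leq2\Omega$. Since $AX$ is a function of $R$ and $W$ is
convex,
\[
\sD(A,\la)\leq\gamma+\E\,W\big(\Law(S_\la^+\mid R),\mc N(0,\sigma^2)\big)
\leq2\gamma+2\Omega+2\|\tilde S_z\|_{L^2}+C\e^{-7}\eta^{\,c\e^9},
\]
where we used \eqref{gauss}. We conclude with \eqref{gamma} and \eqref{local}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) As $\sD\leq2$, we may assume that $\eta$ is small. Choose $\e=\delta^{14}=(\log(1/\eta))^{-1/10}$. Then
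$\e^{-7}\eta^{c\e^9}=\e^{-7}e^{-c/\e}\leq C\delta$. Apply Proposition \ref{prop:master} to $(A_I,\la_I)$. By
Jensen's inequality and Corollary \ref{cor:Omega}, the integral is at most $C\delta^{1/6}$.

(2) We may assume $\sD:=\sD(A,\la)<1$. Take $\sD^{1/14}<h\leq1$ and use \eqref{decomp}. Let $S'$ be the same
function of $X'$ as $S_\la$ is of $X$, and put $\Delta:=S_\la-S'/(1+h)$. The terms $\langle\la,X'\rangle$ cancel,
so $\Delta$ is a function of $(AX',V)$. It is thus orthogonal to $S'$, and
\[
\E\Delta=0,\qquad\E\Delta^2=\sigma^2\big(1-(1+h)^{-2}\big)\leq2h .
\]
Coupling optimally given $AX'$, we find $\Gamma\sim\mc N(0,\sigma^2)$, independent of $(AX',V)$, with
$\E|S'-\Gamma|=\sD$. The eighth moments of $S'$ and $\Gamma$ are at most $C$, so
$\|S'-\Gamma\|_{L^4}\leq C\sD^{1/7}\leq Ch^2$. The fourth cumulant $k_4$ is additive over independent summands,
vanishes for $\Gamma$, and is Lipschitz on bounded subsets of $L^4$. Therefore
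\[
k_4(\Delta)=k_4\Big(\Delta+\frac\Gamma{1+h}\Big)=k_4(S_\la)+O(h^2)=k_4(S')+O(h^2)=O(h^2),
\]
and $\E\Delta^4\leq Ch^2$. Since $S'$ is centered and independent of $V$,
\[
\E\Delta1_{\{V_j>0\}}=\E S_\la(1-e^{-hX_j})=h\,\E S_\la X_j+O(h^2),
\]
with a universal implied constant. By H\"older's inequality and $\PP(V_j>0)\leq h$, the left-hand side is
$O(h^{5/4})$. Hence $\sL\leq Ch^{1/4}$, and so $\sL\leq C\sD^{1/56}$.

(3) The upper bound is $\Sigma\preceq P$. For the lower bound, apply Proposition \ref{prop:sandwich} with $f=T$,
$\delta=1$ and $\e=\rho/18$. By \eqref{CR},
\[
\E_p\,\sigma^2(A_I,\la_I)\geq\Psi(p)\geq\tilde\Psi\Big(\frac p{1+\rho}\Big)
\geq c\rho^2\,\E_{p/(1+\rho)}\|P_{\ker A_I}\la_I\|^2 .
\]
The last norm increases with $I$, and $p/(1+\rho)\geq(1-\rho)p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
The bound on $\sD$ follows from Proposition \ref{prop:master} and the second estimate of Corollary
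\ref{cor:Omega}, with $\delta$ and $\e$ chosen as in part (1) above.

For the variance, let $\kappa:=\kappa(A)<\infty$, $t:=1/(40\sqrt\kappa)$, $u:=P\la$ and $I:=\{j:X_j>t\}$. By
Markov's inequality, with probability at least $1/2$ we have both $\|H(X)^{-1}\|\leq2\sqrt\kappa$ and
$\|u_{I^c}\|^2\leq4t\|u\|^2$. On this event,
$\hat A_I\hat A_I^t\succeq H(X)-t\Id\succeq(4\sqrt\kappa)^{-1}\Id$. Since $\la-u$ is in the row space and
$\hat A_Iu_I=-\hat A_{I^c}u_{I^c}$,
\[
\|P_{\ker A_I}\la_I\|^2=\|u_I\|^2-\big\|(\hat A_I\hat A_I^t)^{-1/2}\hat A_Iu_I\big\|^2
\geq\|u\|^2-5\sqrt\kappa\,\|u_{I^c}\|^2\geq\frac12\|u\|^2 .
\]
Theorem \ref{thm:main}(3) with $p=1$ and $1-\rho=e^{-t}$ now gives $\sigma^2\geq c\|u\|^2/\kappa$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:exch}]
We show that $\E\,\sL(A,\la)^4\leq C\sum_j\la_j^4$, which is clear for $n\leq3$. By exchangeability, we may
fix $A$ and replace $\la$ by a uniformly random rearrangement $\chi$ of its entries. Each row $a$ of $\Sigma$
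satisfies $\|a\|\leq1$ and $\langle a,\one\rangle=0$. On $\one^\perp$, the symmetric quartic form
$\E\langle a,\chi\rangle^4$ equals $\alpha\sum_ja_j^4+\beta\|a\|^4$ for some $\alpha,\beta$. Evaluating it at $e_1-e_2$ and
at $e_1-e_2+e_3-e_4$, we find
\[
0\leq\beta=\frac34\E(\chi_1-\chi_2)^2(\chi_3-\chi_4)^2\leq12\,\E\chi_1^4,\qquad
\alpha\leq\frac12\E(\chi_1-\chi_2)^4\leq8\,\E\chi_1^4 .
\]
Thus $\E\langle a,\chi\rangle^4\leq20\,n^{-1}\sum_j\la_j^4$, and we sum over the $n$ rows.

The same bound applies to $(A_I,\la_I)$ for every $I$. Hence $\sL(A_I,\la_I)$ exceeds
$\eta:=\|\la\|_{\max}^{1/4}$ with probability at most $C\|\la\|_{\max}$. The remaining claims follow from
$\sD\leq2$, Theorem \ref{thm:main}(1) and Theorem \ref{thm:fixed}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BBN} K.~Ball, F.~Barthe and A.~Naor, \emph{Entropy jumps in the presence of a spectral gap},
Duke Math. J. 119 (2003), 41--63.
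\bibitem{BDDW} R.~Baraniuk, M.~Davenport, R.~DeVore and M.~Wakin, \emph{A simple proof of the restricted
isometry property for random matrices}, Constr. Approx. 28 (2008), 253--263.
\bibitem{BH} A.~Barvinok and J.~A. Hartigan, \emph{Maximum entropy Gaussian approximations for the number
of integer points and volumes of polytopes}, Adv. in Appl. Math. 45 (2010), 252--289.
\bibitem{BR} A.~Barvinok and M.~Rudelson, \emph{A quick estimate for the volume of a polyhedron},
arXiv:2112.06322.
\bibitem{BKL} P.~Bizeul, B.~Klartag and J.~Lehec, \emph{Presenting a proof of the
Kannan--Lov\'asz--Simonovits conjecture}, arXiv:2610.05474.
\bibitem{BL} H.~J. Brascamp and E.~H. Lieb, \emph{On extensions of the Brunn--Minkowski and
Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application
to the diffusion equation}, J. Funct. Anal. 22 (1976), 366--389.
\bibitem{Chatterjee} S.~Chatterjee, \emph{Fluctuations of eigenvalues and second order Poincar\'e
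inequalities}, Probab. Theory Related Fields 143 (2009), 1--40.
\bibitem{CDS} S.~Chatterjee, P.~Diaconis and A.~Sly, \emph{Properties of uniform doubly stochastic
matrices}, arXiv:1010.6136.
\bibitem{CN} J.~G. Conlon and A.~Naddaf, \emph{On homogenization of elliptic equations with random
coefficients}, Electron. J. Probab. 5 (2000).
\bibitem{DT} P.~S. Dey and G.~Terlov, \emph{Stein's method for conditional central limit theorem},
arXiv:2109.09274.
\bibitem{Eldan} R.~Eldan, \emph{Thin shell implies spectral gap up to polylog via a stochastic
localization scheme}, Geom. Funct. Anal. 23 (2013), 532--569.
\bibitem{GV} F.~Gamboa and M.~Venker, \emph{Limit theorems under several linear constraints},
arXiv:2503.13361.
\bibitem{HS} B.~Helffer and J.~Sj\"ostrand, \emph{On the correlation for Kac-like models in the convex
case}, J. Statist. Phys. 74 (1994), 349--409.
\bibitem{Holst} L.~Holst, \emph{Two conditional limit theorems with applications}, Ann. Statist. 7
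(1979), 551--557.
\bibitem{Klartag} B.~Klartag, \emph{A central limit theorem for convex sets}, Invent. Math. 168 (2007),
91--131.
\bibitem{LDM} S.~Lee, N.~Deb and S.~Mukherjee, \emph{CLT in high-dimensional Bayesian linear regression
with low SNR}, arXiv:2507.23285.
\bibitem{Montanari} A.~Montanari, \emph{Estimating random variables from random sparse observations},
Eur. Trans. Telecommun. 19 (2008), 385--403.
\bibitem{NS} A.~Naddaf and T.~Spencer, \emph{On homogenization and scaling limit of some gradient
perturbations of a massless free field}, Comm. Math. Phys. 183 (1997), 55--84.
\bibitem{NP} I.~Nourdin and G.~Peccati, \emph{Normal Approximations with Malliavin Calculus}, Cambridge
University Press, 2012.
\bibitem{PW} Y.~Polyanskiy and Y.~Wu, \emph{Strong data-processing inequalities for channels and Bayesian
networks}, arXiv:1508.06025.
\bibitem{SS} M.~S\'aenz and P.~Sur, \emph{Characterizing finite-dimensional posterior marginals in
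high-dimensional GLMs via leave-one-out}, arXiv:2601.00091.
\bibitem{Tropp} J.~A. Tropp, \emph{User-friendly tail bounds for sums of random matrices}, Found. Comput.
Math. 12 (2012), 389--434.
\end{thebibliography}
\end{document}
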